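\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\E}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{$L^p$-distortion and higher $p$-eigenvalues\\ of finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jolissaint and Valette bounded the $L^p$-distortion $c_p(X)$ of a finite graph $X$ from below by means of its $p$-spectral gap. We show that their inequality is the first of a family, with one member for each min-max eigenvalue $\lambda_m^{(p)}(X)$. For a graph of average degree $k$ and $1\leq p<\infty$, we obtain
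$$c_p(X)=\Omega\left(\frac{D_{2m}(X)}{(\log 2m)^{1/\min(p,2)}}\Big(\frac{\lambda_m^{(p)}(X)}{k}\Big)^{1/p}\right),$$
where $D_N(X)$ measures how far apart $N$ permutations of the vertices can be. The logarithmic factor is optimal for every $p$. With the maximal degree in place of $k$, we determine the optimal factor for all $m<N\leq 2m$. For vertex-transitive graphs and $p\leq 2$, we prove that every gap in the spectrum of the Laplacian forces distortion, with no logarithmic loss. The results apply to graphs with few small eigenvalues and to their box spaces.
\end{abstract}

\section{Introduction}

Let $X=(V,E)$ be a finite, connected graph with $n\geq 2$ vertices and path metric $d$. Throughout the paper,
$$1\leq p<\infty\qquad\mbox{and}\qquad q=\min(p,2).$$
The \textit{$L^p$-distortion} $c_p(X)$ is the infimum of the numbers $c$ for which some map $F:V\rightarrow L^p([0,1])$ satisfies
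$$d(x,y)\leq \|F(x)-F(y)\|_p\leq c\,d(x,y)\qquad (x,y\in V).$$
Bourgain \cite{Bou} showed that\footnote{Logarithms without a base are natural. The constants implied by $O,\Omega,\Theta$ may depend on $p$ and on parameters declared to be fixed, and on nothing else.} $c_p(X)=O(\log n)$. In the other direction, Jolissaint and Valette (Theorem 1.1 in \cite{JV}) proved that
\begin{equation}\label{JV}
c_p(X)\geq D(X)\left(\frac{\lambda_1^{(p)}(X)}{k\,2^{p-1}}\right)^{\frac1p}.
\end{equation}
Here $k$ is the average degree, $\lambda_1^{(p)}(X)$ is the $p$-spectral gap, and $D(X)$ is the largest value of $\min_x d(x,\alpha(x))$ over the permutations $\alpha$ of $V$.

Equality can occur in (\ref{JV}), so the constant cannot be improved. On the other hand, a single bottleneck in $X$ can make the inequality useless. The purpose of this paper is to replace the spectral gap by an arbitrary higher eigenvalue, and to find out what this costs. We first need higher versions of the two invariants in (\ref{JV}).

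For a map $F$ from $V$ to $\mathbb{R}$ or to an $\ell^p$-space, write
$$\E_p(F)=\sum_{\{x,y\}\in E}\|F(x)-F(y)\|_p^p.$$
For $0\leq m<n$, the \textit{$m$-th $p$-eigenvalue} of $X$ is the min-max value
$$\lambda_m^{(p)}(X):=\inf_{\dim W=m+1}\ \max_{f\in W\setminus\{0\}}\frac{\E_p(f)}{\|f\|_p^p},$$
where $W$ runs over linear subspaces of $\ell^p(V)$; in \cite{FS} these numbers are called modified Poincar\'e constants. For $m=1$ we get the $p$-spectral gap (see Lemma \ref{first}). For $p=2$ we get the eigenvalues $0=\lambda_0<\lambda_1\leq\dots\leq\lambda_{n-1}$ of the usual Laplacian. In general $\lambda_m^{(p)}(X)$ dominates the corresponding variational eigenvalue of the $p$-Laplacian, defined through the Krasnosel'skii genus, so our lower bounds on $c_p(X)$ also hold with the latter.

For $2\leq N\leq n$, the \textit{$N$-fold displacement} of $X$ is
$$D_N(X):=\max_{\alpha_1,\dots,\alpha_N\in Sym(V)}\ \min_{x\in V}\ \min_{i\neq j}\ d(\alpha_i(x),\alpha_j(x)).$$
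Thus $D_2(X)=D(X)$. Up to a factor 2, $D_N(X)$ is the least radius of a ball with more than $n/N$ vertices (see Proposition \ref{displace}).

Put $K_p(m)=1+1000\,(p\log m)^{1/q}$. The main result is the following.

\begin{Thm}\label{main}
If $X$ has average degree $k$, then for all $1\leq m<N\leq n$:
$$c_p(X)\geq\frac{D_N(X)}{K_p(m)}\left(\frac{N-m+1}{N}\cdot\frac{\lambda_m^{(p)}(X)}{k\,2^{p-1}}\right)^{\frac1p}.$$
\end{Thm}

As $K_p(1)=1$, the case $m=1$, $N=2$ is exactly (\ref{JV}). Behind the theorem lies a Poincar\'e inequality in which the mean of a vector-valued map is replaced by $m$ centres (Proposition \ref{Poincare}).

One would like best to have (\ref{JV}) for $\lambda_m^{(p)}$ and $D_{m+1}$, with a constant independent of $m$. This is false, and we can say by how much. Let $\Lambda_p(m,N)$ be the least constant such that
$$D_N(X)\left(\frac{\lambda_m^{(p)}(X)}{k}\right)^{\frac1p}\leq\Lambda_p(m,N)\,c_p(X)$$
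for every connected graph $X$ with at least $N$ vertices, $k$ being now its \textit{maximal} degree.

\begin{Thm}\label{loss}
For $1\leq m<N\leq 2m$:
$$\Lambda_p(m,N)=\Theta\left((\log 2m)^{1/q}+\log\frac{N}{N-m}\right).$$
The upper bound holds for all $N>m$.
\end{Thm}

So the loss has order $\log 2m$ for $N=m+1$, and order $(\log 2m)^{1/q}$ for $N=2m$. The examples for $N=2m$ are regular graphs, hence the order of $K_p(m)$ in Theorem \ref{main} is optimal for each $p$. We have not determined the best dependence on $p$.

For vertex-transitive graphs and $p\leq 2$, the loss disappears if one measures $\lambda_m$ from the mean of the preceding eigenvalues.

\begin{Thm}\label{transitive}
If $X$ is vertex-transitive of degree $k$, then for $1\leq p\leq 2$ and $1\leq m<N\leq n$:
$$c_p(X)^p\geq\Big(1-\frac mN\Big)\frac{D_N(X)^p}{k}\left(\lambda_m-\frac{\lambda_0+\dots+\lambda_{m-1}}{m}\right).$$
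\end{Thm}

The last factor is at least $\lambda_m-\lambda_{m-1}$. For $p=2$, $m=1$, $N=2$ we again recover (\ref{JV}) with its constant.

\medskip
Our first application extends the bound $c_p=\Omega(\log n)$ for expanders \cite{LLR,Mat}, which is the case $m=1$ below. No assumption is made on the spectral gap.

\begin{Prop}\label{few}
Fix $k$, $\varepsilon>0$ and $\gamma<1$. If $X$ has maximal degree at most $k$, and its Laplacian has $m\leq n^\gamma$ eigenvalues in $[0,\varepsilon)$, then
$$c_p(X)=\Omega\left(\frac{\log n}{(\log 2m)^{1/q}}\right).$$
\end{Prop}

The second one shows that the gain over (\ref{JV}) can be as large as Bourgain's theorem allows.

\begin{Prop}\label{gain}
There are arbitrarily large vertex-transitive graphs of bounded degree on which the right-hand side of (\ref{JV}) is $O(1)$, while Theorem \ref{main} gives $c_p=\Omega(\log n/(\log\log n)^{1/q})$ and, for $p\leq 2$, Theorem \ref{transitive} gives $c_p=\Omega(\log n)$.
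\end{Prop}

Section 2 contains the proof of Theorem \ref{main} and of the upper bound in Theorem \ref{loss}, and section 3 that of Theorem \ref{transitive}. In section 4 we estimate the two invariants. The applications, and the examples which complete the proof of Theorem \ref{loss}, are in section 5. Earlier work, including the ideas that we borrow, is discussed in section 6. Section 7 deals with box spaces.

\section{Proof of Theorem \ref{main}}

Every finite subset of $L^p$ embeds isometrically into a finite-dimensional space $\ell^p_s=(\mathbb{R}^s,\|\cdot\|_p)$ (see \cite{Ball}), so we only consider such targets. In this section all norms are $\ell^p$-norms. We begin with two standard facts.

\begin{Lem}\label{first}
$\lambda_1^{(p)}(X)$ is the infimum of $\E_p(f)/\min_{a\in\mathbb{R}}\|f-a\|^p$ over all non-constant $f:V\rightarrow\mathbb{R}$. In particular it is positive.
\end{Lem}

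{\bf Proof:} Taking for $W$ the span of $1$ and $f$ shows that $\lambda_1^{(p)}(X)$ is at most this infimum. Conversely, every plane $W$ contains a unit vector $f$ with $\|f\|\leq\|f-a\|$ for all $a\in\mathbb{R}$. For $p>1$, take a zero of the odd continuous function $f\mapsto\sum_x\sign(f(x))|f(x)|^{p-1}$ on the unit circle of $W$. For $p=1$, take a limit point of such vectors as $p$ decreases to $1$. Positivity follows from compactness, as $X$ is connected.
\hfill$\square$

\begin{Lem}\label{smooth}
For unit vectors $u,v$ of a finite-dimensional $\ell^p$-space and $a,b\geq 0$:
$$\|au-bv\|^q\leq|a-b|^q+2p\,(a^q+b^q)\|u-v\|^q.$$
\end{Lem}

{\bf Proof:} Let $u^*(w)=\sum_i\sign(u_i)|u_i|^{p-1}w_i$. For $t\geq 0$ and every vector $w$ we have, with the convention $0^0=1$,
\begin{equation}\label{taylor}
\|tu+w\|^q\leq t^q+qt^{q-1}u^*(w)+2p\|w\|^q.
\end{equation}
This is clear for $p=1$. For $1<p\leq 2$ it holds coordinate by coordinate, because $r\mapsto\sign(r)|r|^{p-1}$ is $(p-1)$-H\"older with constant $2$. For $p\geq 2$ it holds because, by H\"older's inequality, the second derivative of $r\mapsto\|tu+rw\|^2$ is at most $2(p-1)\|w\|^2$.

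With $t=1$ and $w=v-u$, (\ref{taylor}) gives $q\,u^*(u-v)\leq 2p\|u-v\|^q$. We may assume $a\geq b$. Applying (\ref{taylor}) with $t=a-b$ and $w=b(u-v)$, we get
$$\|au-bv\|^q\leq(a-b)^q+2p\big((a-b)^{q-1}b+b^q\big)\|u-v\|^q,$$
and $(a-b)^{q-1}b\leq a^q$.
\hfill$\square$

\medskip
From now on we fix $1\leq m<n$ and a map $F:V\rightarrow\ell^p_s$, and we write $\lambda=\lambda_m^{(p)}(X)$. Call a set $S\subset V$ a \textit{well} if some function $f$ supported in $S$ satisfies
$$\E_p(f)<2^{1-p}\lambda\|f\|^p.$$
The set $V$ is a well, and so is every set containing a well. Let $\nu(S)$ be the largest number of pairwise disjoint wells inside $S$. Then $\nu$ is monotone, and $\nu(S)+\nu(S')\leq\nu(S\cup S')$ for disjoint $S,S'$. For a function $\psi$ we abbreviate $\nu(\supp\psi)$ to $\nu(\psi)$.

\begin{Lem}\label{centres}
\begin{enumerate}
\item $\nu(V)\leq m$.
\item There is a non-empty set $Z\subset F(V)$ with $|Z|\leq m$ such that, if $h(x)=\min_{z\in Z}\|F(x)-z\|$, none of the sets
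$$B_z=\{x\in V:\ \|F(x)-z\|<h(x)/4\}\qquad(z\in\ell^p_s)$$
is a well.
\end{enumerate}
\end{Lem}

{\bf Proof:} 1) Suppose that $f_0,\dots,f_m$ witness $m+1$ disjoint wells. An edge meets at most two of their supports. Hence every non-zero $f=\sum a_if_i$ satisfies
$$\E_p(f)\leq 2^{p-1}\sum_i|a_i|^p\E_p(f_i)<\lambda\|f\|^p,$$
which contradicts the definition of $\lambda$.

2) Choose wells $S_1,S_2,\dots$ as long as possible, where $S_i$ minimizes $\diam F(S_i)$ among the wells disjoint from $S_1,\dots,S_{i-1}$. By 1) there are at most $m$ steps. Form $Z$ by picking one point in each $F(S_i)$.

Any well $S$ meets some $S_i$. For the first such $i$, the set $S$ was a candidate at step $i$. So a vertex $x\in S\cap S_i$ satisfies $h(x)\leq\diam F(S_i)\leq\diam F(S)$.

On the other hand, let $x\in B_z$. For every $y\in B_z$ we have
$$h(y)\leq h(x)+\|F(x)-F(y)\|<\tfrac54h(x)+\tfrac14h(y).$$
Thus $h(y)<\frac53h(x)$ and $\|F(y)-z\|<\frac5{12}h(x)$. It follows that $\diam F(B_z)<h(x)$ for every $x\in B_z$, so $B_z$ is not a well.
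\hfill$\square$

\medskip
We keep these $Z$ and $h$, and we put $U=\{x\in V:h(x)>0\}$ and
$$\theta(x,y)=\frac{\|F(x)-F(y)\|}{\max(h(x),h(y))},$$
with $\theta(x,y)=0$ if $x,y\notin U$. The next lemma is the key step. It cuts a function into pieces whose supports contain, on average, at most half as many wells.

\begin{Lem}\label{halving}
Let $\psi\geq 0$ be supported in $U$. There is a map $\phi=(\phi_i)_i$ from $V$ to the unit sphere of $\ell^p_{2s+1}$, with non-negative coordinates, such that:
\begin{enumerate}
\item $\|\phi(x)-\phi(y)\|\leq 36\,\theta(x,y)$ for all $x,y\in V$;
\item $\sum_i\nu(\psi\phi_i)\|\psi\phi_i\|^p\leq\frac12\,\nu(\psi)\|\psi\|^p$.
\end{enumerate}
\end{Lem}

{\bf Proof:} For $z\in\mathbb{R}^s$ define, taking positive and negative parts coordinatewise,
$$G(x)=\Big(\big(\tfrac14h(x)-\|F(x)-z\|\big)_+,\ (F(x)-z)_+,\ (F(x)-z)_-\Big)\in\ell^p_{2s+1}.$$
We label the coordinates by $0$, $(a,+)$ and $(a,-)$, where $1\leq a\leq s$. The map $v\mapsto(v_+,v_-)$ preserves norms and is 1-Lipschitz, and $|h(x)-h(y)|\leq\|F(x)-F(y)\|$. Therefore
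$$\|G(x)\|\geq\tfrac18h(x),\qquad\|G(x)-G(y)\|\leq\tfrac94\|F(x)-F(y)\|.$$
Put $\phi(x)=G(x)/\|G(x)\|$ for $x\in U$, and $\phi(x)=(1,0,\dots,0)$ for $x\notin U$.

1) This holds for any $z$. If $x,y\in U$, use
$$\|\phi(x)-\phi(y)\|\leq\frac{2\|G(x)-G(y)\|}{\max(\|G(x)\|,\|G(y)\|)}.$$
If exactly one of $x,y$ is in $U$, then $\theta(x,y)\geq 1$ while $\|\phi(x)-\phi(y)\|\leq 2$. If neither is, then $\phi(x)=\phi(y)$.

2) We now choose $z$. Take $R>0$ with $F(V)\subset[-R,R]^s$. The function
$$g_a(z)=\|\psi\phi_{a,+}\|^p-\|\psi\phi_{a,-}\|^p$$
is continuous on this cube. It is non-negative on the face $z_a=-R$ and non-positive on the face $z_a=R$. By the Poincar\'e-Miranda theorem, $g_1,\dots,g_s$ have a common zero $z$. For this $z$, let $\mu_a=\|\psi\phi_{a,+}\|^p=\|\psi\phi_{a,-}\|^p$, so that $2\sum_a\mu_a\leq\|\psi\|^p$.

The function $\psi\phi_0$ is supported in $B_z$, so $\nu(\psi\phi_0)=0$ by Lemma \ref{centres}. For each $a$, the supports of $\psi\phi_{a,+}$ and $\psi\phi_{a,-}$ are disjoint subsets of $\supp\psi$. The sum to be estimated is thus
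$$\sum_a\big(\nu(\psi\phi_{a,+})+\nu(\psi\phi_{a,-})\big)\mu_a\leq\nu(\psi)\sum_a\mu_a\leq\tfrac12\nu(\psi)\|\psi\|^p.$$
\hfill$\square$

\medskip
Iteration yields an inequality of Hardy type. Set
$$T=\lceil\log_2 2m\rceil,\qquad L=36\,(4pT)^{1/q}.$$

\begin{Prop}\label{Hardy}
Every $f\geq 0$ supported in $U$ satisfies
$$\frac{\lambda^{1/p}}2\|f\|\leq\E_p(f)^{\frac1p}+L\Big(\sum_{\{x,y\}\in E}\max(f(x),f(y))^p\,\theta(x,y)^p\Big)^{\frac1p}.$$
\end{Prop}

{\bf Proof:} We define maps $\Psi_0,\dots,\Psi_T$ from $V$ to finite-dimensional $\ell^p$-spaces. Let $\Psi_0=f$. To get $\Psi_{t+1}$, replace each coordinate function $\psi$ of $\Psi_t$ by the $2s+1$ functions $\psi\phi^\psi_i$, where $\phi^\psi$ is given by Lemma \ref{halving}. Then $\|\Psi_t(x)\|=f(x)$ for all $t$ and $x$.

Summing over the coordinate functions of $\Psi_T$, we have $\sum_\psi\|\psi\|^p=\|f\|^p$ and
$$\sum_\psi\nu(\psi)\|\psi\|^p\leq 2^{-T}m\|f\|^p\leq\tfrac12\|f\|^p.$$
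Since $\nu$ takes integer values, the $\psi$ with $\nu(\psi)=0$ carry at least half of the total mass. Their supports are not wells, so they satisfy $\E_p(\psi)\geq 2^{1-p}\lambda\|\psi\|^p$. Hence
\begin{equation}\label{lower}
\E_p(\Psi_T)\geq 2^{-p}\lambda\|f\|^p.
\end{equation}

Now fix an edge $\{x,y\}$. By Lemmas \ref{smooth} and \ref{halving}, each coordinate function $\psi$ of $\Psi_t$ satisfies
\begin{multline*}
\|\psi(x)\phi^\psi(x)-\psi(y)\phi^\psi(y)\|^q\\
\leq|\psi(x)-\psi(y)|^q+2p\,\big(\psi(x)^q+\psi(y)^q\big)\big(36\,\theta(x,y)\big)^q.
\end{multline*}
Take the $\ell^{p/q}$-norm with respect to the index $\psi$. As $p/q\geq 1$, the triangle inequality gives
\begin{multline*}
\|\Psi_{t+1}(x)-\Psi_{t+1}(y)\|^q\\
\leq\|\Psi_t(x)-\Psi_t(y)\|^q+2p\,\big(f(x)^q+f(y)^q\big)\big(36\,\theta(x,y)\big)^q.
\end{multline*}
Adding these inequalities for $0\leq t<T$ and taking $q$-th roots, we find
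$$\|\Psi_T(x)-\Psi_T(y)\|\leq|f(x)-f(y)|+L\max(f(x),f(y))\,\theta(x,y).$$
It remains to take the $\ell^p$-norm over the edges and to compare with (\ref{lower}).
\hfill$\square$

\begin{Prop}\label{Poincare}
For every $F:V\rightarrow\ell^p_s$ there are $z_1,\dots,z_m\in\ell^p_s$ such that
$$\sum_{x\in V}\min_{1\leq i\leq m}\|F(x)-z_i\|^p\leq\frac{K_p(m)^p}{\lambda_m^{(p)}(X)}\sum_{\{x,y\}\in E}\|F(x)-F(y)\|^p.$$
\end{Prop}

{\bf Proof:} For $m=1$, apply Lemma \ref{first} to each coordinate of $F$, as in \cite{GN,JV}. For $m\geq 2$, use the points of $Z$ and take $f=h$ in Proposition \ref{Hardy}. Since $\E_p(h)\leq\E_p(F)$, this gives
$$\lambda^{1/p}\|h\|\leq(2+2L)\,\E_p(F)^{1/p}.$$
Finally $T\leq 2\log_2m\leq 3\log m$, so $2+2L\leq 2+864(p\log m)^{1/q}\leq K_p(m)$.
\hfill$\square$

\medskip
{\bf Proof of Theorem \ref{main}:} Let $\alpha_1,\dots,\alpha_N$ realize $D_N(X)$. Let $F:V\rightarrow\ell^p_s$ be $c$-Lipschitz, and let $R$ be the minimum of $\|F(\alpha_i(x))-F(\alpha_j(x))\|$ over all $x\in V$ and $i\neq j$. Take $z_1,\dots,z_m$ as in Proposition \ref{Poincare}, and let $h(x)$ be the distance from $F(x)$ to these centres.

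Fix $x$, and sort the indices $1,\dots,N$ into at most $m$ classes by assigning to $i$ a centre nearest to $F(\alpha_i(x))$. As $N>m$, at most $m-1$ classes are singletons. If $i\neq j$ lie in the same class, then $h(\alpha_i(x))+h(\alpha_j(x))\geq R$, and so $h(\alpha_i(x))^p+h(\alpha_j(x))^p\geq 2(R/2)^p$. Averaging over the pairs in each class, we obtain
$$\sum_{i=1}^Nh(\alpha_i(x))^p\geq(N-m+1)(R/2)^p.$$
The sum over $x$ of the left-hand side is $N\|h\|^p$. Since $\E_p(F)\leq c^pkn/2$, Proposition \ref{Poincare} yields
\begin{equation}\label{anymap}
\frac{R}{K_p(m)}\left(\frac{N-m+1}N\cdot\frac{\lambda_m^{(p)}(X)}{k\,2^{p-1}}\right)^{\frac1p}\leq c.
\end{equation}
If $F$ does not decrease distances, then $R\geq D_N(X)$, and the theorem follows.
\hfill$\square$

\medskip
{\bf Proof of the upper bound in Theorem \ref{loss}:} Here $k$ is the maximal degree. Let $F:V\rightarrow\ell^p_s$ satisfy $d(x,y)/c\leq\|F(x)-F(y)\|\leq d(x,y)$, and let $Z,h$ be as in Lemma \ref{centres}. Put $\tau=(k/\lambda)^{1/p}$ and $r=4L\tau$.

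Suppose that $f\geq 0$ is supported in $\{h>r\}$. Then $\theta\leq 1/r$ on every edge which meets $\supp f$. So the last term in Proposition \ref{Hardy} is at most $Lk^{1/p}\|f\|/r=\frac14\lambda^{1/p}\|f\|$, and
$$\lambda\|f\|^p\leq 4^p\E_p(f).$$
Let $v(t)=|\{h>t\}|$. For $t\geq r$, apply this to the 1-Lipschitz function $f=\min((h-t)_+,8\tau)$. We get $\lambda(8\tau)^pv(t+8\tau)\leq 4^pk\,v(t)$, whence $v(t+8\tau)\leq v(t)/2$.

Put $j=\lfloor\log_2\frac N{N-m}\rfloor+1$ and $R=r+8\tau j$. Then $v(R)<(1-\frac mN)n$. Consequently there is a set $A$ of more than $n/N$ vertices whose images lie within $R$ of one point of $Z$. If $\alpha_1,\dots,\alpha_N$ realize $D_N(X)$, the sets $\alpha_i^{-1}(A)$ cannot be pairwise disjoint. So $D_N(X)\leq\diam A\leq 2Rc$, which proves that $\Lambda_p(m,N)\leq 8L+16j$.
\hfill$\square$

\section{Proof of Theorem \ref{transitive}}

Let $I$ be a finite set, $F:I\rightarrow\ell^2_s$ a map, and $B$ a real symmetric matrix indexed by $I$. Viewing each coordinate $F_a$ as a diagonal matrix, put
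$$Q_F(B)=\sum_{x,y\in I}B(x,y)^2\|F(x)-F(y)\|_2^2=\sum_{a=1}^s\|[F_a,B]\|_{HS}^2,$$
where $\|\cdot\|_{HS}$ is the Hilbert-Schmidt norm. We use the theorem of Wigner and Yanase (\cite{WY}, see also \cite{Lieb}): \textit{for a fixed symmetric matrix $C$, the function $\sigma\mapsto\|[C,\sigma^{1/2}]\|_{HS}^2$ is convex on the positive semidefinite matrices.} It implies that $\sigma\mapsto Q_F(\sigma^{1/2})$ is convex.

\begin{Lem}\label{rank}
Let $M$ be a positive semidefinite matrix indexed by $V$, of rank at most $m$, such that $M^2$ has constant diagonal. Let $F:V\rightarrow\ell^2_s$ and $\alpha_1,\dots,\alpha_N\in Sym(V)$ satisfy $\|F(\alpha_i(x))-F(\alpha_j(x))\|_2\geq R\geq 0$ for all $x$ and all $i\neq j$. Then
$$Q_F(M)\geq\Big(1-\frac mN\Big)R^2\Tr M^2.$$
\end{Lem}

{\bf Proof:} On $I=V\times\{1,\dots,N\}$, define $G(x,i)=F(\alpha_i(x))$. Let $J:\ell^2(V)\rightarrow\ell^2(I)$ be the isometry $Jf(x,i)=f(\alpha_i(x))/\sqrt N$, and let $\sigma=JM^2J^*$. Then $\sigma^{1/2}=JMJ^*$ and $Q_G(\sigma^{1/2})=Q_F(M)$. The matrix $\sigma$ has rank at most $m$, and all its diagonal entries equal $t=\Tr M^2/(nN)$.

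Given signs $(\epsilon_x)_{x\in V}$, conjugate $\sigma$ by the diagonal matrix with entries $\epsilon_x$ at $(x,i)$. This does not change $Q_G(\sigma^{1/2})$. The average of all these conjugates is the block diagonal matrix $\bigoplus_x\sigma_x$, where $\sigma_x$ is the restriction of $\sigma$ to $\{x\}\times\{1,\dots,N\}$. By convexity,
$$Q_F(M)\geq R^2\sum_{x\in V}\sum_{i\neq j}\sigma_x^{1/2}(i,j)^2=R^2\sum_{x\in V}\Big(Nt-\sum_i\sigma_x^{1/2}(i,i)^2\Big).$$
Let $P_x$ be the orthogonal projection onto the range of $\sigma_x$. By Cauchy-Schwarz,
$$\sigma_x^{1/2}(i,i)^2=\langle\sigma_x^{1/2}e_i,P_xe_i\rangle^2\leq t\,P_x(i,i).$$
Since $\Tr P_x\leq m$, we conclude that $Q_F(M)\geq R^2nt(N-m)$.
\hfill$\square$

\medskip
{\bf Proof of Theorem \ref{transitive}:} Let $c>c_p(X)$. For $1\leq p\leq 2$, the space $L^p$ with the metric $\|u-v\|_p^{p/2}$ embeds isometrically into a Hilbert space \cite{Sch}. So there is $F:V\rightarrow\ell^2_s$ with
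$$d(x,y)^p\leq\|F(x)-F(y)\|_2^2\leq c^pd(x,y)^p.$$
Let $A$ be the adjacency matrix and $\Delta=k-A$ the Laplacian. Let $M=(\lambda_m-\Delta)_+$, with eigenvalues $\mu_i=(\lambda_m-\lambda_i)_+$. It is non-zero and has rank at most $m$. It commutes with the automorphisms of $X$, so $M$ and $M^2$ have constant diagonals. In particular $|M(x,y)|\leq\Tr M/n$ for all $x,y$.

In an orthonormal eigenbasis of $\Delta$, the commutators $[F_a,M]$ and $[F_a,A]$ have entries $(\mu_j-\mu_i)(F_a)_{ij}$ and $(\lambda_i-\lambda_j)(F_a)_{ij}$. The function $t\mapsto(\lambda_m-t)_+$ is non-increasing and 1-Lipschitz, so $(\mu_j-\mu_i)^2\leq(\mu_j-\mu_i)(\lambda_i-\lambda_j)$. Hence
\begin{align*}
Q_F(M)&\leq\sum_a\langle[F_a,M],[F_a,A]\rangle_{HS}\\
&=\sum_{x,y}M(x,y)A(x,y)\|F(x)-F(y)\|_2^2\leq c^pk\Tr M.
\end{align*}
On the other hand, Lemma \ref{rank} and the inequality $\Tr M^2\geq(\Tr M)^2/m$ give
$$Q_F(M)\geq\Big(1-\frac mN\Big)D_N(X)^p\,\frac{(\Tr M)^2}m.$$
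As $\Tr M=\sum_{i<m}(\lambda_m-\lambda_i)$, the result follows.
\hfill$\square$

\section{Estimates on the two invariants}

The displacement is governed by the volume of balls. For $N=2$, Jolissaint and Valette construct a suitable permutation from Dirac's theorem. In general we use the theorem of Hajnal and Szemer\'edi \cite{HS}: \textit{a graph of maximal degree less than $b$ has a proper colouring with $b$ colours, in which the sizes of the colour classes differ by at most one.}

\begin{Prop}\label{displace}
Let $r$ be the least radius of a closed ball of $X$ with more than $n/N$ vertices. Then $r\leq D_N(X)\leq 2r$. If $X$ has maximal degree at most $k$, then $D_N(X)>\log_{k+1}(n/N)$.
\end{Prop}

{\bf Proof:} We saw at the end of section 2 that a set of more than $n/N$ vertices has diameter at least $D_N(X)$. This gives $D_N(X)\leq 2r$.

Next, join two distinct vertices when their distance is less than $r$. The resulting graph has maximal degree less than $b=\lfloor n/N\rfloor$. Colour it as above. Each class has at least $\lfloor n/b\rfloor\geq N$ elements. Let $\alpha$ permute each class cyclically. Then $\alpha,\alpha^2,\dots,\alpha^N$ show that $D_N(X)\geq r$.

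The last assertion holds because a ball of radius $r$ has at most $(k+1)^r$ vertices.
\hfill$\square$

\medskip
The $p$-eigenvalues can be bounded below in terms of the usual ones. We combine Matou\v sek's extrapolation argument \cite{Mat} with the Borsuk-Ulam theorem.

\begin{Lem}\label{compare}
If $X$ has maximal degree at most $k$, then for $1\leq m<n$:
$$\left(\frac{\lambda_m^{(p)}(X)}k\right)^{\frac1p}\geq\frac1{2p}\left(\frac{\lambda_m}k\right)^{\frac1q}.$$
\end{Lem}

{\bf Proof:} Let $\dim W=m+1$. By the Borsuk-Ulam theorem, there is $f\in W$ with $\|f\|_p=1$ such that $g=\sign(f)|f|^{p/2}$ is orthogonal to the first $m$ eigenvectors of the Laplacian. As $\|g\|_2=1$, we have $\lambda_m\leq\E_2(g)$.

If $p\leq 2$, then $|g(x)-g(y)|^2\leq 2|f(x)-f(y)|^p$, so $\lambda_m\leq 2\E_p(f)$. If $p\geq 2$, then
$$|g(x)-g(y)|\leq\frac p2\max(|f(x)|,|f(y)|)^{\frac p2-1}|f(x)-f(y)|,$$
and H\"older's inequality gives $\lambda_m\leq\frac{p^2}4k^{1-2/p}\E_p(f)^{2/p}$. In both cases the claim follows, since $W$ was arbitrary.
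\hfill$\square$

\section{Applications and examples}

\subsection{Graphs with few small eigenvalues}

To prove Proposition \ref{few}, we may assume that $n$ is large, so that $2m\leq n$. By hypothesis $\lambda_m\geq\varepsilon$, hence $\lambda_m^{(p)}(X)=\Omega(1)$ by Lemma \ref{compare}. Proposition \ref{displace} gives $D_{2m}(X)=\Omega(\log n)$. Now apply Theorem \ref{main} with $N=2m$.
\hfill$\square$

\subsection{Products of an expander and a cycle}

We turn to Proposition \ref{gain}. Let $Y$ run through a family of vertex-transitive expanders of fixed degree, with $\lambda_1(Y)\geq\varepsilon$ for a fixed $\varepsilon>0$. Let $X$ be the Cartesian product of $Y$ with the cycle $C_t$, where $t=\lceil\log|Y|\rceil$.

Then $\diam X=O(t)$ by \cite{AM}. The test function $(y,j)\mapsto\cos(2\pi j/t)$ shows that $\lambda_1^{(p)}(X)=O(t^{-p})$. So the right-hand side of (\ref{JV}) is bounded.

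The eigenvalues of $X$ below $\varepsilon$ are those of the numbers $4\sin^2(\pi j/t)$, $0\leq j<t$, which lie below $\varepsilon$. There are $m\leq t$ of them, and the bound from Theorem \ref{main} follows as in section 5.1. Moreover $\lambda_m\geq\varepsilon$, while $\Omega(t)$ of the preceding eigenvalues are at most $\varepsilon/2$. Thus $\lambda_m-\frac1m\sum_{i<m}\lambda_i=\Omega(1)$, and Theorem \ref{transitive} with $N=2m$ gives $c_p(X)=\Omega(\log n)$.
\hfill$\square$

\medskip
This example only serves to compare the inequalities: the order of $c_p(X)$ can also be read off from the isometric copy of $Y$ in $X$.

\subsection{The necessary loss}

We now prove the lower bound in Theorem \ref{loss}, with one example for each of its two terms. Let $m<N\leq 2m$. Since $\Lambda_p(m,N)>0$, we may assume that $m$ is large.

\subsubsection{Hypercubes}

Let $t=\lceil 2\log_2 2m\rceil$ and let $H_t=\{0,1\}^t$ be the hypercube. A ball of radius $t/10$ has
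$$b=\sum_{i\leq t/10}\binom ti\leq 2^{0.47t}$$
vertices, by the entropy bound. For large $m$ we have $b\leq m$, and so $bN\leq 2m^2\leq 2^t$. Proposition \ref{displace} gives $D_N(H_t)>t/10$.

The Laplacian has the eigenvalues $2i$ with multiplicities $\binom ti$. As $b\leq m$, we get $\lambda_m>t/5$. The inclusion of $H_t$ in $\ell^q_t$ has distortion $t^{1-1/q}$, and $\ell^q_t$ embeds isometrically into $L^p$. With Lemma \ref{compare} we obtain
$$\Lambda_p(m,N)\geq\frac t{10}\cdot\frac1{10p}\cdot t^{\frac1q-1}=\Omega\big((\log 2m)^{1/q}\big).$$

\subsubsection{Bouquets of thickened trees}

It remains to show that $\Lambda_p(m,N)=\Omega(\log\frac N{N-m})$ when $\frac N{N-m}\geq 4$. Let $r\geq 0$ be the largest integer with $4^{r+1}\leq\frac N{N-m}$.

Let $\mathcal T$ be the complete binary tree with levels $0,\dots,t$ and $w=2^t$ leaves, where $t$ is so large that $w\geq 4^{r+1}N$. Define a graph $Y$ on $\mathcal T\times\{1,\dots,w\}$ by joining $(u,a)$ to $(v,b)$ in two cases:
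\begin{enumerate}
\item[a)] $u$ and $v$ are adjacent in $\mathcal T$;
\item[b)] $a=b$, and $u,v$ are distinct vertices of the same level.
\end{enumerate}
To form $X$, take $m$ disjoint copies of $Y$ and, for each $a$, join the $m$ copies of $(\mathrm{root},a)$ to one another. The maximal degree of $X$ is at most $4w$.

\medskip
\textit{The eigenvalue.} Let $f$ be a function on $Y$ with mean zero on the last level, and let $g(u)=\frac1w\sum_af(u,a)$. Put $S=\sum_{u,a}(f(u,a)-g(u))^2$, so that $\|f\|_2^2=S+w\|g\|_2^2$. Counting the edges of type a), and those of type b) in the last level, we get
$$\E_2(f)\geq wS+w^2\Big(\E_2(g)+\sum_{u\ \mathrm{leaf}}g(u)^2\Big),$$
where $\E_2(g)$ is computed in $\mathcal T$. For a child $v$ of $u$ we have $g(u)^2\leq\frac32g(v)^2+3(g(u)-g(v))^2$. Summing over the edges of $\mathcal T$ gives
$$2\Big(\|g\|_2^2-\sum_{u\ \mathrm{leaf}}g(u)^2\Big)\leq\frac32\|g\|_2^2+3\E_2(g).$$
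Thus $\|g\|_2^2\leq 6\big(\E_2(g)+\sum_{u\ \mathrm{leaf}}g(u)^2\big)$, and $\E_2(f)\geq\frac w6\|f\|_2^2$. By Lemma \ref{first}, $\lambda_1(Y)\geq w/6$. Adding edges does not decrease eigenvalues, so $\lambda_m(X)\geq\lambda_1(Y)\geq w/6$.

\medskip
\textit{The distortion.} If $x$ lies at level $i$ of the $j$-th copy, put $P(x)=ie_j\in\ell^p_m$. The map $P$ is 1-Lipschitz. Vertices with the same image are at distance at most 3, and so $d(x,y)\leq 2\|P(x)-P(y)\|_p+3$ for all $x,y$. The map $x\mapsto(P(x),\delta_x)\in\ell^p_m\oplus_p\ell^p(V)$ is therefore 3-Lipschitz with a 5-Lipschitz inverse. Hence $c_p(X)\leq 15$.

\medskip
\textit{The displacement.} Consider a ball of radius $r$. If it meets level 0, it lies in the levels $0,\dots,2r$, and has at most $2^{2r+1}n/w\leq n/N$ vertices. Otherwise it lies in one copy of $Y$, and misses at least one of the last $2r+2$ levels. Each of these contains a proportion at least $4^{-r-1}\geq 1-\frac mN$ of that copy. So the ball again has at most $\frac mN|Y|=n/N$ vertices. By Proposition \ref{displace}, $D_N(X)\geq r+1$.

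\medskip
These three estimates and Lemma \ref{compare} give
$$\Lambda_p(m,N)\geq\frac{r+1}{15\cdot 48p}=\frac1{720p}\Big\lfloor\log_4\frac N{N-m}\Big\rfloor.$$
The proof of Theorem \ref{loss} is complete.
\hfill$\square$

\subsubsection{Hypercubes with pendant vertices}

Vertex-transitivity cannot simply be dropped from Theorem \ref{transitive}, even at the price of a constant. Let $p\leq 2$, take $m,t,b$ as in section 5.3.1, and form $X$ by attaching a pendant vertex to each of $m$ distinct vertices of $H_t$.

Functions supported on the new vertices show that $\lambda_{m-1}(X)\leq 1$. Deleting the new edges shows that $\lambda_{2m}(X)\geq\lambda_m(H_t)>t/5$. Balls of radius $t/10$ have at most $2b$ vertices, so $D_{4m}(X)>t/10$ for large $m$. With the indices $2m$ and $4m$, and with $k$ the average or the maximal degree, the right-hand side in Theorem \ref{transitive} is thus $\Omega(t^p)$. But $X$ is an isometric subgraph of a hypercube and has diameter at most $t+2$, so $c_p(X)^p\leq(t+2)^{p-1}$.

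\section{Comparison with earlier inequalities}

The spectral lower bounds of Grigorchuk and Nowak \cite{GN} and of Newman and Rabinovich \cite{NR} depend, like (\ref{JV}), on the first eigenvalue only. Both are $O(\diam(X)(\lambda_1^{(p)}(X)/k)^{1/p})$, with $p=2$ in the second case, so they stay bounded on the graphs of section 5.2. So does the bound of Linial, Magen and Naor \cite{LMN}, since these graphs have girth at most 4. Work on nonlinear spectral gaps (see \cite{Nao14,Nao21}) has since carried the first-eigenvalue method to many other targets. For distance-regular graphs, Kurihara \cite{Kur} has determined $c_2$ exactly. We know of no earlier version of (\ref{JV}) for higher eigenvalues.

The closest predecessor of Proposition \ref{Poincare} is due to Kwok, Lau, Lee, Oveis Gharan and Trevisan \cite{KLLOT}. They show that a non-negative real function $f$ has an approximation $g$ taking $O(m)$ values, with $\|f-g\|_2^2=O(\E_2(f)/\lambda_m)$; we state this for regular graphs, as they use the normalized Laplacian. Applied to each coordinate of a map into $\ell^2_s$, this produces a number of centres exponential in $s$. Proposition \ref{Poincare} uses $m$ centres in every dimension, and the factor $K_p(m)$ is then necessary by section 5.3.1.

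Chung, Grigor'yan and Yau \cite{CGY}, and for general $p$ Funano and Sakurai \cite{FS}, bound $\lambda_m^{(p)}$ from above when $m+1$ large, well-separated sets are given. Here no such sets are given, and the test functions have to be built from the embedding. A factor $\sqrt{\log m}$ also occurs in the higher-order Cheeger inequalities of Lee, Oveis Gharan and Trevisan \cite{LOT} and of Li \cite{Li}. These produce sparse cuts from small eigenvalues, and we do not use them.

Several ingredients of section 2 have a history. The centres in Lemma \ref{centres} are selected as in Vitali's covering lemma. Balancing the positive and negative parts of each coordinate by a translation goes back to Matou\v sek \cite{Mat}, and a related recentring of the Mazur map is used by Kush, Nikolov and Tang \cite{KNT}. Recursive cutting at a logarithmic cost is familiar from spectral clustering \cite{KVV}, and cuts adapted to the current measure are used in data-dependent hashing \cite{ANNRW}. In Proposition \ref{Hardy} the cuts are smooth, so that their costs add up in $\ell^q$ rather than in $\ell^1$, and progress is measured by the number of wells. The exponential decay at the end of section 2 is the argument of Gromov and Milman \cite{GM} and of Alon and Milman \cite{AM}.

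Finally, the commutator estimate in section 3 belongs to the theory of universal inequalities of Yang type; see Harrell and Stubbe \cite{HaSt}, and \cite{HY,Kob} for graphs. Lemma \ref{rank} is what links it to the displacement. We do not know whether Theorem \ref{transitive} has an analogue for $p>2$.

\section{A bound for compression}

Let $(X_j)_{j\geq 1}$ be finite, connected graphs, and let $\mathcal X=\sqcup_jX_j$ be their box space. All we use about its metric is that it restricts to the path metric on each $X_j$. Following Guentner and Kaminker \cite{GK}, the \textit{compression exponent} $\alpha_p(\mathcal X)$ is the supremum of the $\alpha\in[0,1]$ for which there are $F:\mathcal X\rightarrow L^p$ and $C>0$ with
$$C^{-1}d(x,y)^\alpha-C\leq\|F(x)-F(y)\|_p\leq Cd(x,y)+C\qquad(x,y\in\mathcal X).$$
It vanishes for expanders. More generally, it is controlled by the number of small eigenvalues.

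\begin{Cor}
Fix $\varepsilon>0$ and $0\leq\beta<1$. Suppose that the $X_j$ have bounded degree, that $|X_j|\rightarrow\infty$, and that the number $m_j$ of Laplacian eigenvalues of $X_j$ in $[0,\varepsilon)$ satisfies $\log m_j=O((\log|X_j|)^\beta)$. Then
$$\alpha_p(\mathcal X)\leq\frac\beta{\min(p,2)}.$$
\end{Cor}

{\bf Proof:} A map $F$ as above is $2C$-Lipschitz on each $X_j$. For large $j$, apply (\ref{anymap}) with $m=m_j$ and $N=2m_j$, together with Lemma \ref{compare} and Proposition \ref{displace}. We find $x,y\in X_j$ with
$$d(x,y)=\Omega(\log|X_j|),\qquad\|F(x)-F(y)\|_p=O\big((\log|X_j|)^{\beta/q}\big).$$
Letting $j\rightarrow\infty$ gives $\alpha\leq\beta/q$.
\hfill$\square$

\end{document}
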